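# A short proof of the hardness of AND Subset Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Bringmann, Hermelin and Shabtay proved that, under ∀∃-SETH, deciding whether $N$ Subset Sum instances with targets $O(N^\delta)$ are all solvable takes time $N^{1+\delta-o(1)}$. Their proof uses the Sparsification Lemma, two applications of Behrend's average-free sets, and an OR-composition for Subset Sum. We give a self-contained proof that uses none of these. It consists of one direct reduction, whose soundness follows by expanding one sum of squares. The same reduction lowers the number of integers per instance from $N^\varepsilon$ to polylogarithmic. It also extends the theorem to formulas of unbounded clause width.

## 1. Introduction

A *Subset Sum* instance $(X,t)$ consists of a set $X$ of positive integers and a target $t$. It is a yes-instance if some subset of $X$ sums to $t$. Logarithms are binary, and $[g]=\{1,\dots,g\}$.

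**Hypothesis (∀∃-SETH [1]).** There are no $0<\alpha<1$ and $\eta>0$ such that, for every $k\ge3$, one can decide in time $O(2^{(1-\eta)n})$ whether a given $k$-CNF formula $\phi$ satisfies

$$\forall x_1,\dots,x_{\lceil\alpha n\rceil}\ \exists x_{\lceil\alpha n\rceil+1},\dots,x_n:\ \phi(x_1,\dots,x_n). \tag{$*$}$$

We reprove the main theorem of Abboud, Bringmann, Hermelin and Shabtay.

**Theorem 1 ([1, Theorem 3]).** *Assuming ∀∃-SETH, there are no $\varepsilon,\delta>0$ such that the following problem can be solved in time $O(N^{1+\delta-\varepsilon})$: given $N$ Subset Sum instances, each with $O(N^\varepsilon)$ integers and target $O(N^\delta)$, determine whether all of them are yes-instances.*

The lower bounds for Partition and for eight scheduling problems in [1] are derived from this statement alone.

### Previous work

The difficulty is to turn an $n$-variable formula into a *single* Subset Sum instance with few integers and a target of only about $n$ bits. The proof in [1] does this in four steps, the first three of which come from [2].

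1. The Sparsification Lemma [8] replaces the formula by an OR of $2^{\gamma n}$ sparse formulas, for a small $\gamma>0$.
2. Each sparse formula becomes a constraint satisfaction problem of bounded degree.
3. Each of these becomes a Subset Sum instance. Behrend's average-free sets [4] enforce consistency between the occurrences of a variable.
4. A second construction, again using Behrend's sets, merges the OR of these instances into one instance.

I know of no other published proof of Theorem 1. The closest alternative technique is that of Bringmann and Slusallek [6, Appendix A]. They obtain a Subset Sum lower bound from the Hyperclique hypothesis, passing through $k$-SUM and also using average-free sets. The recent work of Bringmann, Dürr and Węgrzycki [5] on packing and scheduling still uses sparsification.

### What is new

Lemma 2 replaces all four steps by one construction. It rests on two observations.

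- **One square coordinate enforces all consistency conditions.** Numbers with mean $x$ have mean square at least $x^2$, with equality only if they all equal $x$. Errors in different variables therefore cannot cancel, and one coordinate tests them all. Values can be written as ordinary integers, so no average-free set is needed.
- **Clauses need no coordinates of their own.** Once the chosen items are consistent, counting them shows that every clause has been checked. The number of clauses does not affect the target. So no sparsification is needed, and there is no OR to merge.

Sections 2 and 3 are the entire proof of Theorem 1, and they use no outside result. Section 4 derives two strengthenings from the same lemma.

Several ingredients are borrowed. Splitting variables into blocks and checking clauses on tuples of blocks is standard [10, 12]. Using one kind of item for values and another for constraints follows [2, 3]. The convexity of the square underlies Behrend's construction [4] and the squaring trick of Abboud, Lewi and Williams [3]. Packing vectors into integers beneath a leading counter is also standard; see [6, Appendix A].

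### Status of the hypothesis

Subexponential algorithms for $k$-SAT, for each fixed $k$, were announced in October 2026 (see [7] and the account in [9]). If they are correct, ∀∃-SETH is false, and the content of Theorem 1 is the reduction behind it. We prove that reduction unconditionally and make no use of these announcements. Theorem 4 gives the same lower bound under a weaker hypothesis, which places no bound on clause width.

## 2. The reduction

**Lemma 2.** *Let $2\le k\le g$. Let $\psi$ be a CNF formula whose variables are split into $g$ blocks of $b$ variables, so that each clause involves at most $k$ blocks. Then one can construct a Subset Sum instance $(X,t)$ that is a yes-instance if and only if $\psi$ is satisfiable, with*

$$|X|\le (g2^b)^k\qquad\text{and}\qquad \log t\le (g+2)b+8gk\log g .$$

*The construction takes time polynomial in $|\psi|$ and $(g2^b)^k$.*

**Proof.** Put

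$$B=2^b,\qquad d=\binom{g-1}{k-1},\qquad M=g+\binom gk .$$

Each $i\in[g]$ belongs to exactly $d$ of the $k$-subsets of $[g]$. Also $g,k,d<M\le g^k$. Identify the assignments of a block with the integers $0,\dots,B-1$.

**Items.** There are two kinds.

- There is a *value item* $(j,v)$ for each block $j\in[g]$ and each $0\le v<B$.
- There is a *check item* $(S,a)$ for each $k$-subset $S\subseteq[g]$ and each assignment $a=(a_i)_{i\in S}$ that satisfies every clause whose variables all lie in the blocks of $S$.

There are at most $MB^k\le(g2^b)^k$ items. Every clause lies within some $S$. Hence an assignment $x=(x_1,\dots,x_g)$ satisfies $\psi$ exactly when $(S,x|_S)$ is a check item for every $S$.

Give each item a vector with $3g+1$ coordinates, according to the table below. Each of the first three rows stands for $g$ coordinates, one for each $i\in[g]$. An entry is $0$ when its condition fails. The last column is used at the end of the proof.

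| coordinate | value item $(j,v)$ | check item $(S,a)$ | target $\tau$ | radix |
|---|---|---|---|---|
| $\mathrm{choice}_i$ | $1$ if $i=j$ | $0$ | $1$ | $M^2$ |
| $\mathrm{count}_i$ | $0$ | $1$ if $i\in S$ | $d$ | $M^2$ |
| $\mathrm{sum}_i$ | $d(B-v)$ if $i=j$ | $a_i$ if $i\in S$ | $dB$ | $M^2B$ |
| $\mathrm{square}$ | $d(B^2-v^2)$ | $\sum_{i\in S}a_i^2$ | $gdB^2$ | $M^2B^2$ |

**If $\psi$ is satisfiable, then some $M$ items sum to $\tau$.** Let $x$ satisfy $\psi$. Take the $g$ items $(i,x_i)$ and the $\binom gk$ items $(S,x|_S)$. Since each $i$ lies in $d$ sets $S$, every row of the table adds up to its target.

**If some set of items sums to $\tau$, then $\psi$ is satisfiable.** By the choice coordinates, the set contains exactly one value item $(i,x_i)$ for each $i$. This defines an assignment $x$. Let $A_i$ be the list of the values $a_i$ over all chosen check items $(S,a)$ with $i\in S$. The other three rows say that

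$$|A_i|=d,\qquad \sum_{y\in A_i}y=dx_i,\qquad \sum_{i}\sum_{y\in A_i}y^2=d\sum_i x_i^2 .$$

Therefore

$$\sum_i\sum_{y\in A_i}(y-x_i)^2\;=\;d\sum_ix_i^2-2d\sum_ix_i^2+d\sum_ix_i^2\;=\;0 .$$

So every chosen check item has the form $(S,x|_S)$. In particular, different chosen check items have different sets $S$. For each $i$, exactly $d$ of these sets contain $i$, and only $d$ $k$-subsets containing $i$ exist. Hence every $k$-subset $S$ occurs, and $x$ satisfies $\psi$.

**From vectors to integers.** Let $W=M^{6g+2}B^{g+2}$ be the product of the radices. Read a vector $z$ as the digits of a mixed-radix integer $\langle z\rangle\in[0,W)$. Every entry of $\tau$ is less than its radix. Every entry of an item is nonnegative and less than $1/M$ times its radix, so adding at most $M$ items produces no carry. Define

$$X=\{\,W+\langle z\rangle : z\text{ is the vector of an item}\,\},\qquad t=MW+\langle\tau\rangle .$$

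An item can be read off from its vector, so different items give different integers.

If $M$ items sum to $\tau$, their integers sum to $t$. Conversely, a subset of $X$ with sum $t<(M+1)W$ has at most $M$ elements. No carry then occurs, so its vectors sum to $\tau$. Thus $(X,t)$ is a yes-instance exactly when $\psi$ is satisfiable.

Finally, $t<(M+1)W\le M^{6g+4}B^{g+2}\le g^{8gk}\,2^{(g+2)b}$, since $M\le g^k$ and $g\ge2$. ∎

## 3. Proof of Theorem 1

Suppose the algorithm exists for some $\varepsilon,\delta>0$, and put $\alpha=1/(1+\delta)$. Fix $k\ge3$ and consider an instance of $(*)$ with $n$ large. It has $n_1=\lceil\alpha n\rceil$ universal variables and $n_2=n-n_1\le\delta\alpha n$ existential variables.

Each of the $2^{n_1}$ assignments to the universal variables leaves a $k$-CNF formula on $n_2$ variables. Apply Lemma 2 to each of these formulas with $b=\lceil\sqrt n\,\rceil$ and $g=\lceil n_2/b\rceil$, filling the last block with unused variables. Each application takes time $2^{o(n)}$ and gives an instance with

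$$|X|\le2^{o(n)}\qquad\text{and}\qquad \log t\le n_2+O(\sqrt n\log n).$$

Statement $(*)$ is true exactly when all these instances are yes-instances.

Repeat each instance $2^{\lceil n^{0.9}\rceil}$ times, giving $N=2^{n_1+\lceil n^{0.9}\rceil}=2^{\alpha n+o(n)}$ instances. Since $\delta\log N\ge n_2+\delta n^{0.9}$, each instance has $t\le N^\delta$ for large $n$. It also has $|X|\le N^\varepsilon$. So the assumed algorithm applies, and we decide $(*)$ in total time

$$N\cdot 2^{o(n)}+O(N^{1+\delta-\varepsilon})\;=\;2^{\alpha n+o(n)}+2^{(1-\alpha\varepsilon)n+o(n)} .$$

This is $O(2^{(1-\eta)n})$ for $\eta=\frac12\min\{1-\alpha,\ \alpha\varepsilon\}$. Neither $\alpha$ nor $\eta$ depends on $k$, so ∀∃-SETH fails. ∎

## 4. Two strengthenings

This section is not needed for Theorem 1.

### 4.1 Polylogarithmically many integers

The authors of [1] asked whether the instance size $O(N^\varepsilon)$ in Theorem 1 is inherent. It is not: shorter blocks reduce it to polylogarithmic. We do not reach the size $O(\log N)$ that is known for the OR version [2].

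**Theorem 3.**

*(a) For every $k\ge3$ and $0<\gamma\le1$, there is a polynomial-time many-one reduction from $k$-SAT on $n$ variables to Subset Sum with $n^{O(k^2/\gamma)}$ integers and, for large $n$, target at most $2^{(1+\gamma)n}$.*

*(b) Assume ∀∃-SETH. For all $\varepsilon,\delta>0$ there is a constant $c$ such that the AND of $N$ Subset Sum instances, each with at most $(\log N)^c$ integers and target at most $N^\delta$, cannot be decided in time $O(N^{1+\delta-\varepsilon})$.*

**Proof.** (a) Apply Lemma 2 with $b=\lceil16k/\gamma\rceil\cdot\lceil\log n\rceil$ and $g=\lceil n/b\rceil$. Then $(g2^b)^k=n^{O(k^2/\gamma)}$, and

$$\log t\le n+3b+8k(n/b+1)\log n\le(1+\gamma/2)n+O(\log n).$$

(b) Suppose that for some $\varepsilon,\delta>0$ such an algorithm exists for every $c$. Let $\alpha,n_1,n_2$ be as in Section 3. Choose a rational $0<\gamma\le1$ so that

$$\rho:=(1+\gamma)\max\{\alpha,\ 1-\alpha\varepsilon\}<1 .$$

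Fix $k$. Apply (a) to each of the $2^{n_1}$ restricted formulas, and repeat each resulting instance $2^{\lceil\gamma n_1\rceil}$ times. This gives $N=\Theta(2^{(1+\gamma)\alpha n})$ instances. Their targets are at most $2^{(1+\gamma)n_2}\le 2^{(1+\gamma)\delta n_1}\le N^\delta$. Each has at most $(\log N)^c$ integers, for a constant $c$ depending on $k$ and $\gamma$.

The algorithm for this $c$ decides $(*)$ in time $2^{\rho n}n^{O(1)}$, including the reduction. Since $\rho$ does not depend on $k$, ∀∃-SETH fails. ∎

### 4.2 Clauses of unbounded width

Let *∀∃-CNF-SETH* be the following statement: there are no $0<\alpha<1$ and $\eta>0$ such that, for every $c$, one can decide $(*)$ in time $O(2^{(1-\eta)n})$ for CNF formulas with at most $n^c$ clauses of arbitrary width.

This hypothesis is implied by ∀∃-SETH. Fast algorithms for each fixed width do not directly apply to such formulas (compare [9, Section 1.3]), and I know of no refutation of it.

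**Theorem 4.** *Theorem 1 holds with ∀∃-CNF-SETH in place of ∀∃-SETH.*

**Proof.** Let $\psi$ be a CNF formula with $n$ variables and $m=n^{O(1)}$ clauses. We may assume that no clause mentions a variable twice. In time $2^{o(n)}$ we construct an equivalent Subset Sum instance with

$$|X|\le2^{o(n)}\qquad\text{and}\qquad \log t\le n+O(n^{5/6}\log n).$$

Since $n^{5/6}\log n=o(n^{0.9})$, the argument of Section 3 then applies with this construction in place of Lemma 2.

We first use Schuler's width-reduction branching [11]. Put $w=\lceil n^{1/3}\rceil$. While some clause has more than $w$ literals, let $D$ be the disjunction of its first $w$ literals, and branch:

- on the left, replace the clause by $D$;
- on the right, set the literals of $D$ to false and simplify.

A formula is satisfiable exactly when one of its two children is, and every leaf has width at most $w$. A root-to-leaf path has at most $m$ left steps and at most $n/w$ right steps. The positions of its right steps determine the leaf. So there are at most $(m+n+1)^{n/w}$ leaves. List them, with repetitions if necessary, as $\psi_z$ for $z\in\{0,1\}^\ell$, where $\ell=O(n^{2/3}\log n)$.

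Introduce $\ell$ new variables $y$. For fixed $z$, the condition $y\ne z$ is a disjunction of $\ell$ literals. Hence

$$\psi'=\bigwedge_{z\in\{0,1\}^\ell}\ \bigwedge_{C\in\psi_z}\big(C\vee(y\neq z)\big)$$

is a CNF formula of size $2^{o(n)}$. Setting $y=z$ turns it into $\psi_z$, so it is satisfiable exactly when $\psi$ is.

Split the old and the new variables separately into blocks of size $b=\lceil\sqrt n\,\rceil$. There are $g=\Theta(\sqrt n)$ blocks, and $gb\le n+\ell+2b$. Each clause of $\psi'$ involves at most $k=w+\lceil\ell/b\rceil=O(n^{1/3})$ blocks. Lemma 2 now gives, in time $2^{o(n)}$, an instance with $|X|\le2^{O(n^{5/6})}$ and

$$\log t\le n+\ell+4b+8gk\log g=n+O(n^{5/6}\log n).\qquad ∎$$
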